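\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Rem}[Le]{Remark}
\newtheorem{Ex}[Le]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scalprod}[2]{\langle{#1},{#2}\rangle}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\I}{I}

\title{A short proof of the Hardy--Littlewood--Sobolev\\ inequality for $p=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let~$\WW$ be a closed subspace of vector-valued tempered distributions on~$\R^d$ that is preserved by translations and dilations. A theorem of Stolyarov says that the Riesz potential~$\I_\alpha$ is bounded from~$\WW\cap L_1$ to the Besov--Lorentz space~$\dot B^{0,1}_{d/(d-\alpha),1}$ exactly when~$\WW$ contains no non-zero distribution~$a\otimes\delta_0$. We give a short self-contained proof. It rests on one pointwise estimate for the Poisson extension, which follows from the weak compactness of bounded sets of measures. No monotonicity formula, decomposition into cubes, or combinatorial argument is needed.
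\end{abstract}

\section{Invariant spaces and Riesz potentials}\label{S1}
Fix natural numbers~$d$ and~$\ell$. Our functions are defined on~$\R^d$ and take values in the Euclidean space~$\R^\ell$. Measures are scalar and non-negative, and a charge is an~$\R^\ell$-valued countably additive Borel set function of finite variation. The product of a vector~$a\in\R^\ell$ and a scalar distribution~$\mu$ is denoted by~$a\otimes\mu$. Integrals with no indicated domain are taken over~$\R^d$, the Fourier transform is~$\hat f(\xi)=\int f(x)e^{-2\pi i\scalprod{\xi}{x}}\,dx$, and~$X\lesssim Y$ means~$X\leq CY$ with a constant independent of the function being estimated. The dilations
\[
T_t[f](x)=t^df(tx),\qquad t>0,
\]
preserve the~$L_1$-norm and extend to distributions by duality.

Throughout the paper,~$\WW$ is a closed linear subspace of~$\Sw'(\R^d,\R^\ell)$ that is invariant under translations and dilations. Since the Schwartz class is reflexive, the weak and the strong topologies of~$\Sw'$ have the same closed subspaces; we use the weak one.

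\begin{Ex}\label{Kernel}
The tempered solutions of~$Lf=0$, where~$L$ is a homogeneous differential operator with constant coefficients, form such a space. It contains~$a\otimes\delta_0$ if and only if the symbol of~$L$ annihilates~$a$ at every frequency. Operators for which this forces~$a=0$ are called cocanceling. The divergence and the curl are cocanceling when~$d\geq2$.
\end{Ex}

For~$\alpha\in(0,d)$, the Riesz potential~$\I_\alpha$ is the Fourier multiplier with the symbol~$|\xi|^{-\alpha}$. To describe the target space, take a number~$A>1$ and a Schwartz function~$\psi$ such that~$\hat\psi$ has compact support and equals one near the origin. Put~$\psi_k=T_{A^k}[\psi]$. For~$p\in(1,\infty)$, the Lorentz and the Besov--Lorentz norms are
\[
\|h\|_{L_{p,1}}=p\int\limits_0^\infty\big|\{|h|\geq\lambda\}\big|^{\frac1p}\,d\lambda,\qquad
\|g\|_{\dot B^{0,1}_{p,1}}=\sum_{k\in\Z}\|g*(\psi_k-\psi_{k-1})\|_{L_{p,1}}.
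\]
Our purpose is to give a new proof of the main theorem of~\cite{Stolyarov2022}.

\begin{Th}[Stolyarov]\label{Main}
Let~$\alpha\in(0,d)$ and~$p=\frac{d}{d-\alpha}$. The estimate
\begin{equation}\label{MainIneq}
\|\I_\alpha[f]\|_{\dot B^{0,1}_{p,1}}\lesssim\|f\|_{L_1},\qquad f\in\WW\cap L_1,
\end{equation}
holds if and only if
\begin{equation}\label{NoDelta}
a\otimes\delta_0\notin\WW\quad\text{for every}\quad a\in\R^\ell\setminus\{0\}.
\end{equation}
\end{Th}

The series~$\sum_k\I_\alpha[f]*(\psi_k-\psi_{k-1})$ converges to~$\I_\alpha[f]$ in~$\Sw'$, and~$L_{p,1}$ is a Banach space. Hence~\eqref{MainIneq} includes the bound~$\|\I_\alpha[f]\|_{L_{p,1}}\lesssim\|f\|_{L_1}$.

For gradients, inequalities of this kind refine the Gagliardo--Nirenberg embedding; see the work of Alvino~\cite{Alvino1977}, Kolyada~\cite{Kolyada1993}, and Spector~\cite{Spector2020}. Bourgain and Brezis~\cite{BourgainBrezis2004,BourgainBrezis2007} discovered that divergence free fields obey a similar estimate with a Lebesgue norm on the left. Van Schaftingen~\cite{VanSchaftingen2013} extended it to all cocanceling constraints and asked about the endpoint Lorentz and Besov versions. Hernandez and Spector~\cite{HernandezSpector2024} obtained the Lorentz version for divergence free fields, and Hernandez, Rai\c{t}\u{a}, and Spector~\cite{HRS2023} gave a simple proof of~\eqref{MainIneq} for the spaces of Example~\ref{Kernel} with~$L$ of the first order.

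We know two proofs of Theorem~\ref{Main} in full generality. The original one~\cite{Stolyarov2022} follows the martingale model of Ayoush, Stolyarov, and Wojciechowski~\cite{ASW2021}. It works with the heat extension and involves a weighted monotonicity formula of Bennett--Carbery--Tao type~\cite{BCT2006}, a stability theorem for that formula, a time-frequency decomposition into atoms, a compactness argument under a concentration assumption, and an induction over graphs built from the atoms. The recent paper~\cite{Stolyarov2026} extends the theorem to anisotropic dilations and shortens several steps. It retains the strengthened monotonicity formula, the atoms, and the combinatorial part.

We take from~\cite{ASW2021} and~\cite{Stolyarov2022} their guiding idea, together with the words ``flat'' and ``convex''. The idea is as follows. Smoothing a function decreases its~$L_1$-norm, and these losses telescope over the scales. Where the loss is substantial (the convex case), it pays for the quantity being estimated. Where it is small (the flat case), compactness shows that the function is close to~$a\otimes\mu\in\WW$ with~$\mu\geq0$, and~\eqref{NoDelta} gives a gain.

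What we add is a way to carry out this plan pointwise. We use the Poisson kernel, which serves at once as the smoothing kernel and as the polynomial weight that~\cite{Stolyarov2022} introduces separately. Its slow decay has two consequences. First, a bound on the Poisson extension of~$|f|$ at a single point gives compactness in~$\Sw'$, so no concentration assumption is required. Second, Harnack's inequality holds at a fixed height, and it holds for the loss as well. This converts a pointwise gain into a gain in the~$L_q$-norm over the whole space, after which only a numerical inequality remains to be integrated.

Section~\ref{S2} restates the problem in terms of the Poisson extension and proves the required form of Harnack's inequality. Section~\ref{S3} contains the pointwise estimate, Proposition~\ref{Pointwise}; condition~\eqref{NoDelta} enters the proof only there. In Section~\ref{S4}, we compare the norms at two scales and finish the proof. We also list there the changes needed for anisotropic dilations.

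\section{Poisson kernels and Harnack's inequality}\label{S2}
The Poisson kernel is
\[
P(x)=c_d(1+|x|^2)^{-\frac{d+1}{2}},\qquad P_t(x)=t^{-d}P(x/t),\quad t>0,
\]
where~$c_d$ is chosen so that~$\int P=1$. We have~$\hat P_t(\xi)=e^{-2\pi t|\xi|}$ and~$P_s*P_t=P_{s+t}$, see~\cite[Chapter III, \S2]{Stein1970}. By Young's inequality, every Lebesgue norm of~$P_t*f$ is therefore a non-increasing function of~$t$.

\begin{Le}\label{Invariance}
If~$f\in\WW$ is a summable function or a charge, then~$P_t*f\in\WW\cap L_1$ for all~$t>0$.
\end{Le}
\begin{proof}
Summability is clear. Let~$\varphi\in\Sw(\R^d,\R^\ell)$ annihilate~$\WW$. Then it annihilates all translates of~$f$, and so it annihilates~$P_t*f$ by Fubini's theorem. Since~$\WW$ is closed, the Hahn--Banach theorem gives~$P_t*f\in\WW$.
\end{proof}

Let~$\alpha$ and~$p$ be as in Theorem~\ref{Main}. Fix any~$q\in(1,p)$ for the rest of the paper and put~$\beta=d\,\frac{q-1}{q}$. A change of variables shows that
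\begin{equation}\label{Scaling}
P_s*T_t[f]=T_t[P_{st}*f],\qquad \|T_t[g]\|_{L_q}=t^\beta\|g\|_{L_q}.
\end{equation}
The next lemma is standard. Lowering the exponent removes the Lorentz norm from the problem; the same device is used in~\cite{Stolyarov2026}.

\begin{Le}\label{Reduction}
For every~$f\in L_1$,
\begin{equation}\label{ReductionFormula}
\|\I_\alpha[f]\|_{\dot B^{0,1}_{p,1}}\lesssim\int\limits_0^\infty t^\beta\|P_t*f\|_{L_q}\,\frac{dt}{t}.
\end{equation}
\end{Le}
\begin{proof}
Define a non-zero Schwartz function~$K$ by
\[
\hat K(\xi)=|\xi|^{-\alpha}e^{2\pi|\xi|}\big(\hat\psi(\xi)-\hat\psi(A\xi)\big).
\]
Let~$g_k=\I_\alpha[f]*(\psi_k-\psi_{k-1})$ and~$t=A^{-k}$. Comparing the Fourier transforms, we see that~$t^{d-\alpha}g_k(tx)=K*P*T_t[f](x)$. Since~$d-\alpha=d/p$, this function has the same~$L_{p,1}$-norm as~$g_k$. Thus,
\begin{equation}\label{NormIdentity}
\|\I_\alpha[f]\|_{\dot B^{0,1}_{p,1}}=\sum_{k\in\Z}\big\|K*P*T_{A^{-k}}[f]\big\|_{L_{p,1}}.
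\end{equation}
If~$\|h\|_{L_q}+\|h\|_{L_\infty}\leq1$, then~$\|h\|_{L_{p,1}}\leq p\int_0^1\lambda^{-q/p}\,d\lambda<\infty$ by Chebyshev's inequality. By homogeneity and Young's inequality,
\[
\|K*g\|_{L_{p,1}}\lesssim\|K*g\|_{L_q}+\|K*g\|_{L_\infty}\lesssim\|g\|_{L_q}.
\]
In view of~\eqref{Scaling}, the~$k$-th term in~\eqref{NormIdentity} is at most a constant times~$A^{-\beta k}\|P_{A^{-k}}*f\|_{L_q}$. Since~$\|P_t*f\|_{L_q}$ does not increase, this is at most a constant times the part of the integral in~\eqref{ReductionFormula} taken over~$[A^{-k-1},A^{-k}]$.
\end{proof}

With~$f\in L_1$ we associate two continuous non-negative functions
\begin{equation}\label{UD}
U=P*|f|,\qquad D=P*|f|-|P*f|.
\end{equation}
The function~$D$ is the defect in the triangle inequality. Its integral is the loss of the~$L_1$-norm:
\begin{equation}\label{Loss}
\|D\|_{L_1}=\|f\|_{L_1}-\|P*f\|_{L_1}.
\end{equation}

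\begin{Le}\label{Harnack}
Let~$G$ be either~$U$ or~$D$, and let~$r>0$. Then
\[
G^r(x)\leq C_r\,\big(P_t*(G^r)\big)(x),\qquad x\in\R^d,\ t\in(0,1],
\]
where~$C_r$ depends on~$r$ and~$d$ only.
\end{Le}
\begin{proof}
Since~$|\nabla\log P|\leq\frac{d+1}{2}\leq d$, we have~$P(x)\leq e^dP(x-h)$ whenever~$|h|\leq1$. This property passes to convolutions of~$P$ with non-negative functions, and then to infima of such convolutions. Now,~$U$ is such a convolution, while
\[
D(x)=\min_{|a|=1}\;P*\big(|f|-\scalprod{f}{a}\big)(x)
\]
is such an infimum. So,~$G(x)\leq e^dG(x-h)$ for~$|h|\leq1$, and
\[
\big(P_t*(G^r)\big)(x)\geq e^{-dr}G^r(x)\int\limits_{|h|\leq t}P_t(h)\,dh=e^{-dr}G^r(x)\int\limits_{|h|\leq1}P(h)\,dh.\qedhere
\]
\end{proof}

\section{Compactness at a flat point}\label{S3}
Let~$s\in(0,1)$. We have~$s^dP_s(y)=P(y/s)\leq P(y)$, and hence
\begin{equation}\label{Trivial}
s^d\,P_s*|f|\leq U.
\end{equation}
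At a given point, this bound is attained by a delta measure placed there. We will improve it at the points where the defect is small.

\begin{Def}
A point~$x\in\R^d$ is~$s$-flat for~$f$ if~$D(x)\leq sU(x)$. Otherwise, it is~$s$-convex.
\end{Def}

\begin{St}\label{Pointwise}
Assume~\eqref{NoDelta}. For every~$\eps>0$ there exists~$s\in(0,1)$ such that
\[
s^d\,(P_s*|f|)(x)\leq\eps\,U(x)
\]
whenever~$f\in\WW\cap L_1$ and~$x$ is~$s$-flat for~$f$.
\end{St}
\begin{proof}
Suppose this fails for some~$\eps$. For each~$n\geq2$, take a counterexample~$f_n\in\WW\cap L_1$ corresponding to~$s=1/n$. After a translation and a multiplication by a constant, we may assume~$x=0$ and~$U(0)=1$. With the notation~$a_n=\int f_nP\in\R^\ell$, this means
\begin{equation}\label{Contrary}
\int|f_n|P=1,\qquad 1-\frac1n\leq|a_n|\leq1,\qquad\int|f_n(y)|P(ny)\,dy>\eps.
\end{equation}
Let~$\nu_n$ be the probability measure with the density~$|f_n|P$. We pass to a subsequence along which~$a_n$ tends to a unit vector~$a$ and~$\nu_n$ tends to a measure~$\nu$ weakly-$*$ in the dual of~$C_0(\R^d)$. Some mass may escape to infinity; this will do no harm. Define the measure~$\mu$ by~$d\mu=P^{-1}d\nu$. It is tempered because~$\int P\,d\mu\leq1$.

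\paragraph{The distribution~$a\otimes\mu$ belongs to~$\WW$.}
We use a computation familiar from Reshetnyak's continuity theorem~\cite{Reshetnyak1968}. The identity~$\big|f_n-a|f_n|\big|^2=2|f_n|\big(|f_n|-\scalprod{f_n}{a}\big)$ and the Cauchy--Schwarz inequality give
\[
\int\big|f_n-a|f_n|\big|P\leq\Big(2\int|f_n|P\Big)^{\frac12}\Big(\int\big(|f_n|-\scalprod{f_n}{a}\big)P\Big)^{\frac12}=\sqrt{2-2\scalprod{a_n}{a}}\longrightarrow0.
\]
If~$\varphi$ is a scalar Schwartz function, then~$\varphi/P\in C_0(\R^d)$, and so
\[
\int\varphi f_n=a\int\frac{\varphi}{P}\,d\nu_n+o(1)\longrightarrow a\int\varphi\,d\mu.
\]
Thus,~$f_n\to a\otimes\mu$ in~$\Sw'$, and the limit lies in~$\WW$.

\paragraph{The measure~$\mu$ has a point mass at the origin.}
Let~$B$ be a closed ball centered at the origin. The ratio
\begin{equation}\label{Ratio}
\frac{P(ny)}{P(y)}=\Big(\frac{1+|y|^2}{1+n^2|y|^2}\Big)^{\frac{d+1}{2}}
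\end{equation}
is at most one everywhere and tends to zero uniformly outside~$B$. By~\eqref{Contrary}, its integral with respect to~$\nu_n$ exceeds~$\eps$. Therefore,~$\nu_n(B)\geq\eps-o(1)$. Since~$B$ is compact,~$\nu(B)\geq\limsup\nu_n(B)\geq\eps$. Shrinking~$B$, we get~$\nu(\{0\})\geq\eps$, so~$\mu(\{0\})>0$.

\paragraph{Blow-up.}
For a Schwartz function~$\varphi$ and~$t\in(0,1]$, we have~$|\varphi(y/t)|\leq C_\varphi P(y/t)\leq C_\varphi P(y)$. By dominated convergence,
\[
\int\varphi\,dT_t[\mu]=\int\varphi(y/t)\,d\mu(y)\longrightarrow\mu(\{0\})\varphi(0),\qquad t\to0.
\]
So, the dilations of~$a\otimes\mu\in\WW$ converge in~$\Sw'$ to~$\mu(\{0\})\,a\otimes\delta_0$. This contradicts~\eqref{NoDelta}.
\end{proof}

\section{Comparison of two scales and end of the proof}\label{S4}
\begin{St}\label{TwoScales}
Assume~\eqref{NoDelta}. For every~$\theta>0$ there exist~$s\in(0,1)$ and~$C>0$ such that
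\begin{equation}\label{TwoScalesFormula}
s^\beta\|P_s*f\|_{L_q}\leq\theta\|P*f\|_{L_q}+C\big(\|f\|_{L_1}-\|P*f\|_{L_1}\big),\qquad f\in\WW\cap L_1.
\end{equation}
\end{St}
\begin{proof}
Define~$\eps$ by~$C_{q-1}\eps^{q-1}=\theta^q$, where~$C_{q-1}$ is the constant from Lemma~\ref{Harnack}; recall that it depends on~$q$ and~$d$ only. Let~$s$ be given by Proposition~\ref{Pointwise}. Put~$V=P_s*|f|$ and let~$F$ be the set of~$s$-flat points.

On~$F$ we have~$s^dV\leq\eps U$. We combine this with Lemma~\ref{Harnack}, the symmetry of the Poisson kernel, and the identity~$P_{1-s}*V=U$:
\[
s^{\beta q}\int\limits_FV^q=\int\limits_FV\,(s^dV)^{q-1}\leq\eps^{q-1}\int V\,U^{q-1}\leq\theta^q\int V\cdot\big(P_{1-s}*(U^{q-1})\big)=\theta^q\int U^q.
\]
At a convex point,~\eqref{Trivial} gives~$V\leq s^{-d}U\leq s^{-d-1}D$. Since~$|P_s*f|\leq V$ and~$U=|P*f|+D$, the two bounds add up to
\[
s^\beta\|P_s*f\|_{L_q}\leq\theta\|U\|_{L_q}+s^{-d-1}\|D\|_{L_q}\leq\theta\|P*f\|_{L_q}+(\theta+s^{-d-1})\|D\|_{L_q}.
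\]
Finally, Lemma~\ref{Harnack} with~$r=t=1$ and Young's inequality yield
\[
\|D\|_{L_q}\leq C_1\|P*D\|_{L_q}\leq C_1\|P\|_{L_q}\|D\|_{L_1},
\]
and~\eqref{TwoScalesFormula} follows from~\eqref{Loss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Assume~\eqref{NoDelta}. Take~$f\in\WW\cap L_1$ and put
\[
N(t)=t^\beta\|P_t*f\|_{L_q},\qquad m(t)=\|P_t*f\|_{L_1},\qquad t>0.
\]
These functions are continuous and, by Young's inequality, bounded:
\begin{equation}\label{Bounded}
0\leq N(t)\leq\|P\|_{L_q}\|f\|_{L_1},\qquad0\leq m(t)\leq\|f\|_{L_1}.
\end{equation}
By Lemma~\ref{Reduction}, we need to show that~$\int_0^\infty N(t)\,\frac{dt}{t}\lesssim\|f\|_{L_1}$.

Let~$s$ and~$C$ correspond to~$\theta=2^{-\beta-1}$ in Proposition~\ref{TwoScales}. By Lemma~\ref{Invariance}, we may apply~\eqref{TwoScalesFormula} to the function~$T_t[P_{st}*f]$. According to~\eqref{Scaling}, the result is
\[
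(st)^\beta\|P_{2st}*f\|_{L_q}\leq\theta\,t^\beta\|P_{(1+s)t}*f\|_{L_q}+C\big(m(st)-m((1+s)t)\big).
\]
We multiply by~$2^\beta$ and use~$\|P_{(1+s)t}*f\|_{L_q}\leq\|P_t*f\|_{L_q}$ to get
\begin{equation}\label{Recursion}
N(2st)\leq\tfrac12N(t)+2^\beta C\big(m(st)-m((1+s)t)\big),
\end{equation}
or, equivalently,
\begin{equation}\label{Differences}
\tfrac12N(t)\leq\big(N(t)-N(2st)\big)+2^\beta C\big(m(st)-m((1+s)t)\big).
\end{equation}
Both differences on the right telescope. Indeed, if~$h\geq0$ is bounded and continuous,~$b,c>0$, and~$R>1$, then
\[
\int\limits_{1/R}^R\big(h(bt)-h(ct)\big)\frac{dt}{t}=\int\limits_b^c\big(h(t/R)-h(tR)\big)\frac{dt}{t}\leq\Big|\log\frac cb\Big|\,\sup h.
\]
So,~\eqref{Differences} and~\eqref{Bounded} imply~$\int_{1/R}^RN(t)\,\frac{dt}{t}\lesssim\|f\|_{L_1}$ uniformly in~$R$. Letting~$R\to\infty$, we obtain~\eqref{MainIneq}.

Conversely, suppose~$a\otimes\delta_0\in\WW$ with~$a\ne0$. Then~$f=a\otimes P$ lies in~$\WW\cap L_1$ by Lemma~\ref{Invariance}. For this function, every term of~\eqref{NormIdentity} with~$k\leq0$ satisfies
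\[
|a|\,\|K*P_{1+A^k}\|_{L_{p,1}}\geq|a|\,\|K*P_{1+A^k}\|_{L_p}\geq|a|\,\|K*P_2\|_{L_p}>0.
\]
The series diverges, and~\eqref{MainIneq} fails.
\end{proof}

We close with two by-products, which are not needed for Theorem~\ref{Main}.

\begin{Rem}
Under condition~\eqref{NoDelta}, we also recover the endpoint estimate from~\textup{\cite{Stolyarov2022}},
\[
\sum_{k\in\Z}A^{-dk}\|f*(\psi_k-\psi_{k-1})\|_{L_\infty}\lesssim\|f\|_{L_1},\qquad f\in\WW\cap L_1.
\]
Indeed, define~$K$ with~$\alpha=0$. Then the~$k$-th term equals~$\|K*P*T_{A^{-k}}[f]\|_{L_\infty}\lesssim N(A^{-k})$, and we sum as in Lemma~\textup{\ref{Reduction}}.
\end{Rem}

\begin{Rem}
The argument also yields the anisotropic embedding of~\textup{\cite{Stolyarov2026}}. Let~$\kappa_1,\ldots,\kappa_d$ be positive numbers with sum~$d$. Replace the dilations~$x\mapsto tx$ by~$x\mapsto(t^{\kappa_j}x_j)_j$ everywhere, and replace~$|\xi|^{-\alpha}$ by a symbol that is smooth away from the origin and homogeneous of degree~$-\alpha$ for the new dilations. Put
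\[
\Pi_\tau(x)=\prod_{j=1}^d\frac{\tau_j}{\pi(\tau_j^2+x_j^2)},\qquad P_t=\Pi_{(t^{\kappa_1},\ldots,t^{\kappa_d})},\qquad P=P_1.
\]
We have~$\Pi_\sigma*\Pi_\tau=\Pi_{\sigma+\tau}$, so the Lebesgue norms of~$\Pi_\tau*f$ do not increase in each~$\tau_j$. The proof that~\eqref{NoDelta} implies~\eqref{MainIneq} needs four changes.
\begin{enumerate}[\upshape 1)]
\item In the definition of~$K$, the exponential becomes~$\prod_je^{2\pi|\xi_j|}$. On any bounded interval, each factor agrees with a compactly supported Lipschitz function of one variable, which is the Fourier transform of a summable function. Hence~$K\in L_1\cap L_\infty$, and this suffices for Lemma~\textup{\ref{Reduction}}.
\item Since~$|\nabla\log P|\leq d$, Lemma~\textup{\ref{Harnack}} holds with any~$\Pi_\tau$,~$\tau\in(0,1]^d$, in place of~$P_t$. In Proposition~\textup{\ref{TwoScales}}, the kernel~$P_{1-s}$ is replaced by~$\Pi_\tau$ with~$\tau_j=1-s^{\kappa_j}$.
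\item The ratio~\eqref{Ratio} becomes~$\prod_j(1+y_j^2)/(1+n^{2\kappa_j}y_j^2)$. It is still at most one and tends to zero uniformly outside~$B$.
\item Let~$b=\max_j2^{1/\kappa_j}$ and~$\theta=\frac12b^{-\beta}$. Then~$\|P_{bst}*f\|_{L_q}\leq\|P_{st}*P_{st}*f\|_{L_q}$ and~$m(bt)\leq\|P_t*P_{st}*f\|_{L_1}$. So,~\eqref{Recursion} takes the form~$N(bst)\leq\frac12N(t)+b^\beta C\big(m(st)-m(bt)\big)$, which is integrated as before.
\end{enumerate}
\end{Rem}

\end{document}
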